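\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\title[Additivity violation in dimension seventeen]
{Lazy random unitary channels and additivity violation in output dimension seventeen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}

\begin{document}

\begin{abstract}
The minimum output entropy of quantum channels is not additive, but the published counterexamples need large outputs. The exact analysis of Haar random channels through the free compression norm gives output dimension $183$. We show that dimension $17$ is enough. Our channel is complementary to the map which does nothing with probability $4/5$ and otherwise applies one of sixteen random unitaries. We pair it with its transpose, rather than with its complex conjugate. A Bell state then saves an amount of entropy that does not decrease with the dimension. The main step is an entropy estimate for free Haar unitaries which is sharp to leading order. It also gives violations of first order in the noise for channels arbitrarily close to the identity, with logarithmically many Kraus operators.
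\end{abstract}

\maketitle

\section{Introduction}

Let $\F_m$ be the free group on generators $g_1,\ldots,g_m$. Let $u_a$ be the left translation by $g_a$ on $\ell^2(\F_m)$, and put $u_0=1$. Fix $p\in(0,1)$ and consider the weights
\[
w_0=1-p,\qquad w_1=\cdots=w_m=\frac pm .
\]
A unit vector $\xi\in\ell^2(\F_m)$ defines a density matrix of size $k=m+1$,
\begin{equation}\label{eq:rho}
\rho_\xi=\Big(\sqrt{w_iw_j}\,\langle u_j\xi,u_i\xi\rangle\Big)_{i,j=0}^m .
\end{equation}
These matrices describe the outputs of a random quantum channel with large input, just as the compression norm of \cite{BCN12} describes the outputs of a Haar random isometry. Collins, Fukuda and Zhong \cite{CFZ15} estimated that norm and deduced a short proof that the minimum output entropy is not additive. We follow the same plan with a different model, in which the violation appears at a much smaller value of $k$.

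\subsection{The problem and statement of results}

We write $\log$ for the logarithm in base $2$, $H(\rho)=-\Tr\rho\log\rho$ for the entropy, and $h$ for the binary entropy. The diagonal of $\rho_\xi$ is always $(w_0,\ldots,w_m)$, and its entropy is
\[
H_0=h(p)+p\log m .
\]
The problem is to find how far below $H_0$ the entropy of $\rho_\xi$ can be. Set
\[
\Delta(m,p)=H_0-\inf_{\|\xi\|=1}H(\rho_\xi),
\qquad
\Lambda=\frac{w_0}{w_1}=\frac{m(1-p)}{p}.
\]

\begin{theorem}\label{thm:intro-estimate}
If $\Lambda\geq 64$, then
\[
\frac pm\Big(2-\frac1m\Big)\log\Lambda\;\leq\;\Delta(m,p)\;\leq\;\frac pm\Big(2\log\Lambda+\frac34\Big).
\]
\end{theorem}

This is Theorem \ref{thm:estimate} below.

\subsection{Application to the minimum output entropy}

The minimum output entropy (MOE) of a channel $\Phi$ is $H^{\min}(\Phi)=\min_X H(\Phi(X))$, where $X$ ranges over input states. Shor \cite{Sho04} proved that its additivity under tensor products is equivalent to the additivity of the Holevo quantity $\chi$. The latter would identify $\chi$ with the classical capacity $C(\Phi)=\lim_r\chi(\Phi^{\otimes r})/r$ of \cite{Hol98,SW97}. Hastings \cite{Has09} disproved additivity, building on the work of Hayden and Winter \cite{HW08} on R\'enyi entropies. Other proofs followed in \cite{FKM10,BH10,ASW11,CFZ15,Col18}.

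Since then, a basic question has been in which dimension additivity starts to fail. Output dimension $3.9\times10^4$ was obtained in \cite{FKM10}, and $31114$ in \cite{CFZ15}. Belinschi, Collins and Nechita \cite{BCN16} computed the limiting MOE of Haar random channels exactly and reached $183$; see \cite{LLNW26} for a refinement of that threshold. Recent work has produced deterministic or explicit counterexamples \cite{LW26,SG26,CLW26,Wu26} and arbitrarily large violations \cite{Wan26}. To our knowledge these use larger outputs. For instance, the smaller of the two explicit channels in \cite{Wu26} outputs $17$ qubits. In the other direction, additivity theorems for the entanglement of formation have recently been proved when one of the systems is a qubit \cite{DSYAW26,QQ26}.

We bring the counterexamples down to a single $17$-level system.

\begin{theorem}\label{thm:intro-violation}
For every $k\geq17$ there is a channel $\Theta$, with finite-dimensional input and with output dimension $k$, such that
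\[
H^{\min}(\Theta\otimes\Theta)\leq 2H^{\min}(\Theta)-\frac1{1000}.
\]
There is also a channel with output dimension $k$ whose classical capacity is strictly larger than its Holevo quantity.
\end{theorem}

The improvement comes from a change of mechanism. In the argument of \cite{HW08,Has09}, a channel is paired with its complex conjugate, and a Bell state produces one large eigenvalue because $U_iU_i^*=1$. For $k$ equally weighted unitaries this saves about $(\log k)/k$ bits. The loss caused by the best single-copy inputs is of order $1/k$, so a violation appears only when $\log k$ exceeds a constant.

We give one unitary, the identity, a macroscopic weight, and we pair the channel with its transpose. The relevant relation is then $U_a\cdot1=1\cdot U_a$. On a Bell state, an error in the first channel has the same effect as that error in the second. This saves $2p(1-p)$ bits, whatever the value of $k$, while Theorem \ref{thm:intro-estimate} bounds the loss by a term of order $(\log k)/k$. The saving is linear in $p$, which has a second consequence.

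\begin{theorem}\label{thm:intro-weak}
For every $p\in(0,1/5]$ there is a mixed unitary channel
\[
\mathcal N(X)=(1-p)X+\frac pm\sum_{a=1}^mV_aXV_a^*,\qquad m=\lceil12\log(1/p)\rceil,
\]
on a finite-dimensional space, such that $H^{\min}(\mathcal N\otimes\mathcal N)\leq2H^{\min}(\mathcal N)-p/2$.
\end{theorem}

Several ingredients are borrowed. Weighted random unitary channels are Hastings' model. The passage to the free group by strong convergence is taken from \cite{CFN15,Col18}, and was developed further in \cite{CY22}. Transposed channels have been used to refute additivity of R\'enyi entropies of small order \cite{CHLMW08,LLNW26}.

We do not determine the smallest dimension in which additivity fails: the values $3\leq k\leq16$ are not decided here. Also, our proof gives no explicit bound on the input dimension.

\subsection{Organization of the paper}

Section \ref{sec:estimates} contains the estimates in the free group. We collect the tools in Section \ref{sec:tools} and prove Theorem \ref{thm:intro-estimate} in Section \ref{sec:main}. Section \ref{sec:violation} deals with channels. We bound the output entropy of a Bell state in Section \ref{sec:strategy}, introduce the random model in Section \ref{sec:model}, and find the limit of its MOE in Section \ref{sec:limit}. Theorems \ref{thm:intro-violation} and \ref{thm:intro-weak} are proved in Section \ref{sec:conclusion}.

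\section{Entropy estimates}\label{sec:estimates}

\subsection{Free unitaries: notation and reminders}\label{sec:tools}

Inner products are linear in the second variable. We write $|\cdot|$ for the Euclidean norm on $\C^m$, $\|\cdot\|$ for the norm of $\ell^2(\F_m)$ and for the operator norm, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

Let $P_a^+$ be the projection of $\ell^2(\F_m)$ onto the span of the reduced words whose first letter is $g_a$. Let $P_a^-$ be the corresponding projection for $g_a^{-1}$. These $2m$ projections are mutually orthogonal. Multiplying a reduced word on the left by $g_a$ either adds a letter or cancels one, so
\begin{equation}\label{eq:first-letter}
u_a(1-P_a^-)=P_a^+u_a,\qquad u_aP_a^-=(1-P_a^+)u_a .
\end{equation}
This decomposition underlies Haagerup's inequality \cite{Haa79}; see also \cite{HP93}.

We shall use two classical theorems. By Kesten's theorem \cite{Kes59}, the top of the spectrum of $\sum_a(u_a+u_a^*)$ is $2\sqrt{2m-1}$. By Mirsky's theorem \cite{Mir60}, if two linear maps $S,T$ from $\C^m$ to a Hilbert space have singular values $(s_i)$ and $(t_i)$ in decreasing order, then
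\begin{equation}\label{eq:mirsky}
\sum_i(s_i-t_i)^2\leq\|S-T\|_2^2 .
\end{equation}

Finally, for $y\geq0$ we set
\[
\varphi(y)=y\ln y-y+1,\qquad
g(y)=\int_0^\infty\frac{y\,dt}{(t+y)(t+1)}=\frac{y\ln(1/y)}{1-y}.
\]
The function $\varphi$ is nonnegative, and
\begin{equation}\label{eq:series}
\varphi(1-y)=\sum_{j\geq2}\frac{y^j}{j(j-1)}\qquad(0\leq y\leq1).
\end{equation}
The integral formula shows that $g$ is increasing and concave.

\subsection{Main estimates}\label{sec:main}

Fix a unit vector $\xi\in\ell^2(\F_m)$, and let $Q$ be the projection onto $\xi^\perp$. Define linear maps $\Psi,Y,Z:\C^m\to\ell^2(\F_m)$ by
\[
\Psi e_a=u_a\xi,\qquad Ye_a=u_a(1-P_a^-)\xi,\qquad Ze_a=u_aP_a^-\xi ,
\]
so that $\Psi=Y+Z$. The entropy of $\rho_\xi$ depends only on the vector of means $x$ and the covariance matrix $C$, given by
\[
x=\Psi^*\xi\in\C^m,\qquad C=\Psi^*Q\Psi=\Psi^*\Psi-xx^* .
\]
Since the $u_a$ are unitary,
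\begin{equation}\label{eq:traceC}
\Tr C=m-|x|^2 .
\end{equation}
To control $x$ and $C$, we introduce
\[
\alpha=Y^*\xi,\qquad\beta=Z^*\xi,\qquad M=1-Y^*QY,
\]
and the four numbers
\[
\delta=2-|x|^2,\qquad r=\big||\alpha|-|\beta|\big|,\qquad z=\|QZ\|_2,\qquad\nu=\|M\|_2 .
\]
The first lemma says that $|x|^2\leq2$, and that near equality leaves little freedom for $C$.

\begin{lemma}\label{lem:budget}
The following statements hold.
\begin{enumerate}
\item $M\geq0$, $\Tr M\leq1$, $\nu\leq1$, $z\leq1$ and $\|C\|\leq(1+z)^2$.
\item $\delta\geq r^2+2z^2$.
\item $\nu^2\leq\frac14+q$, where
\[
q=\frac r{\sqrt2}+\frac{r^2}2+\delta-z^2\;\geq0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A_a=\|P_a^+\xi\|^2$ and $B_a=\|P_a^-\xi\|^2$, so that $\sum_a(A_a+B_a)\leq1$. By \eqref{eq:first-letter}, the vector $Ye_a$ lies in the range of $P_a^+$ and has squared norm $1-B_a$. The vector $Ze_a$ lies in the range of $1-P_a^+$ and has squared norm $B_a$. Therefore
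\begin{equation}\label{eq:letters}
|\alpha_a|^2\leq A_a(1-B_a),\qquad|\beta_a|^2\leq B_a(1-A_a).
\end{equation}
The vectors $Ye_a$ are mutually orthogonal, so we also have
\begin{equation}\label{eq:Mz}
M=\diag(B_1,\ldots,B_m)+\alpha\alpha^*,\qquad z^2=\sum_a\big(B_a-|\beta_a|^2\big).
\end{equation}

(1) The statements on $M$, $\nu$ and $z$ follow from \eqref{eq:letters} and \eqref{eq:Mz}. Since $M\geq0$, we have $\|QY\|\leq1$. Hence $\|C\|=\|QY+QZ\|^2\leq(1+z)^2$.

(2) By \eqref{eq:letters} and \eqref{eq:Mz}, $|\alpha|^2+|\beta|^2+z^2\leq1$. As $x=\alpha+\beta$,
\[
|x|^2\leq(|\alpha|+|\beta|)^2=2|\alpha|^2+2|\beta|^2-r^2\leq2-2z^2-r^2 .
\]

(3) Part (2) gives $q\geq0$. From \eqref{eq:Mz},
\[
\nu^2=|\alpha|^4+\sum_a\big(B_a^2+2B_a|\alpha_a|^2\big).
\]
For the first term we use $|\alpha|+|\beta|\leq\sqrt2$ to get
\[
|\alpha|^2\leq\frac{|\alpha|^2+|\beta|^2}2+\frac{r(|\alpha|+|\beta|)}2\leq\frac12+\frac r{\sqrt2}.
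\]
Thus $|\alpha|^4\leq\frac14+\frac r{\sqrt2}+\frac{r^2}2$, and it remains to show that
\begin{equation}\label{eq:diag}
\sum_a\big(B_a^2+2B_a|\alpha_a|^2\big)\leq\delta-z^2 .
\end{equation}
We use $2\geq2\sum_a(A_a+B_a)$ and $|x_a|\leq|\alpha_a|+|\beta_a|$, together with \eqref{eq:Mz}. They give
\[
\delta-z^2\geq\sum_a\big(2A_a+B_a-|\alpha_a|^2-2|\alpha_a||\beta_a|\big).
\]
We compare this with \eqref{eq:diag} term by term. In view of \eqref{eq:letters}, it suffices to prove that
\begin{equation}\label{eq:scalar}
2\sqrt{AB(1-A)(1-B)}\leq(1-B)(A+B)+2AB^2
\end{equation}
whenever $A,B\geq0$ and $A+B\leq1$. Square both sides and discard the term $4A^2B^4$ on the right. The right side minus the left side is then $1-B$ times
\begin{multline*}
(1-B)(A+B)^2+4AB^2(A+B)-4AB(1-A)\\
=(1-B)(B-A)^2+4AB^2(A+B)-4AB(B-A).
\end{multline*}
Now $(1-B)(A+B)=A+B(1-A-B)\geq A$. So the inequality of arithmetic and geometric means gives
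\begin{align*}
(1-B)(B-A)^2+4AB^2(A+B)&\geq4B|B-A|\sqrt{A(1-B)(A+B)}\\
&\geq4AB|B-A| .
\end{align*}
This proves \eqref{eq:scalar}.
\end{proof}

Next, we bound the contribution of the covariance matrix.

\begin{lemma}\label{lem:covariance}
We have
\[
\Tr\varphi(C)\leq\varphi(1-\nu)+2\nu z+(8\ln2-3)z^2 .
\]
\end{lemma}

\begin{proof}
Let $f(t)=\varphi(t^2)=2t^2\ln t-t^2+1$, so that $f'(t)=4t\ln t$ and $f''(t)=4\ln t+4$. Put $c=f(2)=8\ln2-3$, and note that $c>2$. We claim that
\begin{equation}\label{eq:taylor}
f(t)\leq f(s)+2(1-s^2)|t-s|+c(t-s)^2
\end{equation}
for $0\leq s\leq1$ and $0\leq t\leq2$.

For $t\leq1$ this is Taylor's formula. Indeed $f''\leq4$ on $(0,1]$, and $|f'(s)|\leq2(1-s^2)$ because $\ln(1/s)\leq(1/s-s)/2$.

For $t>1$, observe that $f(1)=f'(1)=0$ and that $f''$ is increasing. Hence $f(t)/(t-1)^2$ is increasing, and $f(t)\leq c(t-1)^2\leq c(t-s)^2$. Since $f(s)\geq0$, the claim follows.

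Let $(t_i)$ and $(s_i)$ be the singular values of $Q\Psi$ and $QY$ in decreasing order. The eigenvalues of $C$ are the $t_i^2$, and those of $M$ are the numbers $\mu_i=1-s_i^2$. By Lemma \ref{lem:budget}(1), $s_i\leq1$ and $t_i\leq2$. By \eqref{eq:mirsky}, $\sum_i(t_i-s_i)^2\leq z^2$. We sum \eqref{eq:taylor} over $i$ and apply the Cauchy--Schwarz inequality:
\[
\Tr\varphi(C)\leq\sum_i\varphi(1-\mu_i)+2\nu z+cz^2 .
\]
Finally, $\sum_i\mu_i^j\leq\nu^j$ for $j\geq2$. So \eqref{eq:series} gives $\sum_i\varphi(1-\mu_i)\leq\varphi(1-\nu)$.
\end{proof}

The third lemma expresses the entropy in terms of $x$ and $C$. From now on we write $\varepsilon=p/m$, so that $\Lambda=w_0/\varepsilon$.

\begin{lemma}\label{lem:entropy}
We have
\[
(\ln2)\big(H_0-H(\rho_\xi)\big)=\varepsilon\big(|x|^2\ln\Lambda+\Tr\varphi(C)+R\big),
\]
where
\[
0\leq R\leq\frac{|x|^4}{2\Lambda}+|x|^2g\Big(\frac{\|C\|}\Lambda\Big).
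\]
\end{lemma}

\begin{proof}
The transpose of $\rho_\xi$ is the Gram matrix
\[
\begin{pmatrix}w_0&\sqrt{w_0\varepsilon}\,x^*\\ \sqrt{w_0\varepsilon}\,x&\varepsilon\Psi^*\Psi\end{pmatrix}
=vv^*+\begin{pmatrix}0&0\\0&\varepsilon C\end{pmatrix},
\qquad v=\begin{pmatrix}\sqrt{w_0}\\ \sqrt\varepsilon\,x\end{pmatrix}.
\]
For $t>0$, the determinant formula for a rank one perturbation gives
\begin{equation}\label{eq:det}
\det\Big(1+\frac{\rho_\xi}t\Big)=\det\Big(1+\frac{\varepsilon C}t\Big)\Big(1+\frac{w_0}t\Big)\big(1+b(t)\big),
\end{equation}
where
\[
b(t)=\frac{\varepsilon\,\langle x,t(t+\varepsilon C)^{-1}x\rangle}{t+w_0}.
\]
We use the elementary identity
\begin{equation}\label{eq:integral}
\int_0^\infty\Big[\ln\Big(1+\frac\lambda t\Big)-\frac\lambda{t+w_0}\Big]dt=\lambda+\lambda\ln\frac{w_0}\lambda\qquad(\lambda\geq0).
\end{equation}
Apply it to the eigenvalues of $\rho_\xi$ and to the weights $w_i$. Both lists sum to $1$, so \eqref{eq:det} yields
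\begin{multline*}
(\ln2)\big(H_0-H(\rho_\xi)\big)\\
=\int_0^\infty\Big[m\ln\Big(1+\frac\varepsilon t\Big)-\ln\det\Big(1+\frac{\varepsilon C}t\Big)-\ln\big(1+b(t)\big)\Big]dt .
\end{multline*}
Add and subtract $\varepsilon|x|^2/(t+w_0)$ under the integral. By \eqref{eq:traceC} and \eqref{eq:integral}, the right side becomes
\[
\varepsilon\big((1+\ln\Lambda)|x|^2+\Tr C\ln C\big)+\varepsilon R,
\]
where
\[
\varepsilon R=\int_0^\infty\Big[\frac{\varepsilon|x|^2}{t+w_0}-\ln\big(1+b(t)\big)\Big]dt .
\]
By \eqref{eq:traceC} again, $\Tr\varphi(C)=\Tr C\ln C+|x|^2$. This proves the formula.

To bound $R$, note that $0\leq b(t)\leq\varepsilon|x|^2/(t+w_0)$. In particular $R\geq0$. From $\ln(1+b)\geq b-b^2/2$ we obtain
\[
\varepsilon R\leq\int_0^\infty\frac{\varepsilon^2|x|^4}{2(t+w_0)^2}\,dt
+\int_0^\infty\frac{\varepsilon\,\langle x,\varepsilon C(t+\varepsilon C)^{-1}x\rangle}{t+w_0}\,dt .
\]
The first integral equals $\varepsilon|x|^4/(2\Lambda)$. Since $\lambda/(t+\lambda)$ increases with $\lambda$, the second is at most $\varepsilon|x|^2g(\|C\|/\Lambda)$.
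\end{proof}

We can now combine the three lemmas.

\begin{theorem}\label{thm:estimate}
If $\Lambda\geq64$, then
\[
\varepsilon\Big(2-\frac1m\Big)\log\Lambda\;\leq\;\Delta(m,p)\;\leq\;\varepsilon\Big(2\log\Lambda+\frac34\Big).
\]
\end{theorem}

\begin{proof}
By Kesten's theorem, $\operatorname{Re}\sum_ax_a$ can be made arbitrarily close to $\sqrt{2m-1}$. Hence $\sup_\xi|x|^2\geq2-1/m$. The lower bound follows from Lemma \ref{lem:entropy}, because $\Tr\varphi(C)\geq0$ and $R\geq0$.

For the upper bound, fix $\xi$ and set
\[
E=|x|^2\ln\Lambda+\Tr\varphi(C)+R-2\ln\Lambda .
\]
By Lemma \ref{lem:entropy}, we have to show that $E\leq\frac34\ln2=0.5198\ldots$.

We first bound $R$. We have
\[
g\Big(\frac1{64}\Big)=\frac{\ln64}{63}<0.0661,\qquad
\frac1{64}\,g'\Big(\frac1{64}\Big)=\frac{64\ln64-63}{63^2}<0.0512 .
\]
Recall that $g$ is increasing and concave, that $\|C\|\leq1+2z+z^2$, and that $|x|^2=2-\delta\leq2$. Therefore
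\begin{align*}
R&\leq|x|^2\Big(\frac1{64}+0.0661+0.0512\,(2z+z^2)\Big)\\
&\leq0.082\,(2-\delta)+0.205\,z+0.103\,z^2 .
\end{align*}
Moreover $\ln\Lambda>4.158$ and $8\ln2-3<2.546$. With Lemma \ref{lem:covariance} this gives
\begin{equation}\label{eq:E}
E\leq0.164-4.24\,\delta+\varphi(1-\nu)+2\nu z+0.205\,z+2.65\,z^2 .
\end{equation}

Next we eliminate $\nu$. By \eqref{eq:series}, the function $y\mapsto\varphi(1-\sqrt y)$ is increasing and convex on $[0,1]$. Its value at $1/4$ is $(1-\ln2)/2<0.154$, and its chord over $[1/4,1]$ has slope $\frac23(1+\ln2)<1.13$. So Lemma \ref{lem:budget}(3) implies
\[
\varphi(1-\nu)\leq0.154+1.13\,q,\qquad
2\nu z\leq\frac{\nu^2}4+4z^2\leq\frac1{16}+\frac q4+4z^2 .
\]
We insert these bounds in \eqref{eq:E}, substitute the definition of $q$, and then use $\delta\geq r^2+2z^2$:
\begin{align*}
E&\leq0.3805+1.38\,q-4.24\,\delta+0.205\,z+6.65\,z^2\\
&\leq0.3805+0.976\,r+0.69\,r^2-2.86\,\delta+0.205\,z+5.27\,z^2\\
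&\leq0.3805+(0.976\,r-2.17\,r^2)+(0.205\,z-0.45\,z^2)\\
&\leq0.3805+0.110+0.024\;<\;0.515 .\qedhere
\end{align*}
\end{proof}

\section{Violation of additivity}\label{sec:violation}

\subsection{The strategy: a channel and its transpose}\label{sec:strategy}

Let $U=(U_1,\ldots,U_m)$ be unitary matrices of size $n$, and put $U_0=I_n$. The isometry
\begin{equation}\label{eq:isometry}
\C^n\to\C^k\otimes\C^n,\qquad\eta\mapsto\sum_{i=0}^m\sqrt{w_i}\;e_i\otimes U_i\eta,
\end{equation}
defines a pair of complementary channels,
\begin{align*}
\Phi_U(X)&=\Big(\sqrt{w_iw_j}\,\Tr(U_iXU_j^*)\Big)_{i,j=0}^m\in M_k(\C),\\
\mathcal N_U(X)&=(1-p)X+\frac pm\sum_{a=1}^mU_aXU_a^*\in M_n(\C).
\end{align*}
On a pure input, their outputs have the same nonzero eigenvalues. By concavity, the MOE is attained on pure inputs. Hence $H^{\min}(\Phi_U)=H^{\min}(\mathcal N_U)$, and the same holds for tensor products of such channels.

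We write $U^T=(U_1^T,\ldots,U_m^T)$ for the tuple of transposes. The following bound takes the place of the Hayden--Winter lemma. It holds for all unitaries and all $n$.

\begin{lemma}\label{lem:bell}
We have
\[
H^{\min}(\Phi_U\otimes\Phi_{U^T})\leq2H_0-2p(1-p).
\]
\end{lemma}

\begin{proof}
Let $\Omega=n^{-1/2}\sum_le_l\otimes e_l$ be the Bell state. Then
\[
(U_i\otimes U_j^T)\Omega=(U_iU_j\otimes I)\Omega .
\]
So the output of $\mathcal N_U\otimes\mathcal N_{U^T}$ on $\Omega$ is the mixture of the pure states $(U_iU_j\otimes I)\Omega$, with weights $w_iw_j$. For each $a\geq1$, the pairs $(a,0)$ and $(0,a)$ give the same vector and have the same weight. Merging them lowers the Shannon entropy $2H_0$ of the weights by
\[
\sum_{a=1}^m2w_0w_a=2p(1-p).
\]
The entropy of a mixture of pure states is at most the Shannon entropy of its weights, and the lemma follows.
\end{proof}

\subsection{The random model}\label{sec:model}

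Fix $m$ and $p$. For each $n$, let $U^{(n)}=(U_1^{(n)},\ldots,U_m^{(n)})$ be independent Haar distributed unitary matrices of size $n$. We write
\[
\Phi_n=\Phi_{U^{(n)}},\qquad\Phi_n^T=\Phi_{(U^{(n)})^T}.
\]
These two random channels have the same distribution. The only result about random matrices that we need is the strong convergence theorem of Collins and Male \cite{CM14}.

\begin{theorem}\label{thm:CM}
Almost surely, for every noncommutative $*$-polynomial $P$ in $m$ variables,
\[
\lim_{n\to\infty}\big\|P\big(U_1^{(n)},\ldots,U_m^{(n)}\big)\big\|=\|P(u_1,\ldots,u_m)\| .
\]
\end{theorem}

\subsection{The limit of the output sets}\label{sec:limit}

The following argument is standard; compare \cite{CFN15,Col18}.

\begin{proposition}\label{prop:limit}
Almost surely,
\[
\lim_{n\to\infty}H^{\min}(\Phi_n)=\lim_{n\to\infty}H^{\min}(\Phi_n^T)=H_0-\Delta(m,p).
\]
\end{proposition}

\begin{proof}
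Let $K_n$ be the set of output states of $\Phi_n$, and let $K$ be the closed convex hull of the matrices \eqref{eq:rho}. These sets are compact and convex. For a Hermitian matrix $S\in M_k(\C)$,
\[
\max_{\rho\in K_n}\Tr(S\rho)=\lambda_{\max}\Big(\sum_{i,j}S_{ji}\sqrt{w_iw_j}\;U_j^{(n)*}U_i^{(n)}\Big),
\]
where $\lambda_{\max}$ denotes the top of the spectrum. The same formula holds for $K$, with $u_i$ in place of $U_i^{(n)}$.

After adding a large multiple of the identity, $\lambda_{\max}$ becomes a norm. So by Theorem \ref{thm:CM}, almost surely the support function of $K_n$ converges pointwise to that of $K$. In finite dimension this implies that $K_n\to K$ in the Hausdorff distance.

Since $H$ is continuous, $H^{\min}(\Phi_n)\to\min_KH$. Since $H$ is also concave, $\min_KH=\inf_\xi H(\rho_\xi)$. The transposed unitaries are again independent and Haar distributed, so the same proof applies to $\Phi_n^T$.
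\end{proof}

\subsection{The violation}\label{sec:conclusion}

Lemma \ref{lem:bell}, Proposition \ref{prop:limit} and Theorem \ref{thm:estimate} together give the main result.

\begin{theorem}\label{thm:violation}
Suppose that $\Lambda=m(1-p)/p\geq64$, and let
\[
\gamma(m,p)=2p\Big(1-p-\frac{2\log\Lambda+3/4}m\Big).
\]
Then, almost surely,
\[
\liminf_{n\to\infty}\Big[H^{\min}(\Phi_n)+H^{\min}(\Phi_n^T)-H^{\min}(\Phi_n\otimes\Phi_n^T)\Big]\geq\gamma(m,p).
\]
\end{theorem}

One can replace the two channels by a single one without enlarging the output.

\begin{corollary}\label{cor:single}
Suppose that $\Lambda\geq64$ and $\gamma'<\gamma(m,p)$. Then there are unitary matrices $V=(V_1,\ldots,V_m)$ such that
\[
H^{\min}(\Phi_V\otimes\Phi_V)\leq2H^{\min}(\Phi_V)-\gamma' .
\]
The same inequality holds for $\mathcal N_V$.
\end{corollary}

\begin{proof}
Take $V_a=U_a^{(n)}\oplus(U_a^{(n)})^T$. The output of $\Phi_V$ depends only on the two diagonal blocks of the input. It is a convex combination of an output of $\Phi_n$ and an output of $\Phi_n^T$. Hence
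\[
H^{\min}(\Phi_V)=\min\big\{H^{\min}(\Phi_n),H^{\min}(\Phi_n^T)\big\},
\]
which tends to $H_0-\Delta(m,p)$ almost surely.

Now restrict the first input of $\Phi_V\otimes\Phi_V$ to the first block, and the second input to the second block. The resulting channel is $\Phi_n\otimes\Phi_n^T$, so Lemma \ref{lem:bell} applies. It remains to use Theorem \ref{thm:estimate} and to take $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro-violation}]
Take $p=1/5$ and $m=k-1\geq16$, so that $\Lambda=4m\geq64$. The function $(2\log(4m)+3/4)/m$ is decreasing in $m$. Therefore
\[
\gamma\Big(m,\frac15\Big)\geq\gamma\Big(16,\frac15\Big)=\frac25\Big(\frac45-\frac{51}{64}\Big)=\frac1{800}.
\]
Corollary \ref{cor:single} provides $\Theta=\Phi_V$.

For the capacity we use Shor's extension \cite{Sho04}. The channel $\widehat\Theta$ has an additional input register with $k^2$ values. It measures this register, applies $\Theta$ to the remaining input, and conjugates the output by the Weyl operator indexed by the outcome. Its output dimension is still $k$.

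Every output of $\widehat\Theta$ has entropy at least $H^{\min}(\Theta)$, by concavity. Also, the Weyl conjugates of any state average to the maximally mixed state. Hence
\begin{align*}
\chi(\widehat\Theta)&=\log k-H^{\min}(\Theta),\\
\chi(\widehat\Theta\otimes\widehat\Theta)&\geq2\log k-H^{\min}(\Theta\otimes\Theta).
\end{align*}
It follows that $C(\widehat\Theta)\geq\frac12\chi(\widehat\Theta\otimes\widehat\Theta)\geq\chi(\widehat\Theta)+1/2000$.
\end{proof}

\begin{remark}
The same example refutes strong superadditivity of the entanglement of formation $E_F$ when two of the four systems have dimension $17$. Apply the isometry \eqref{eq:isometry}, built from $V$, to each half of an optimal pure input of $\Theta\otimes\Theta$. This gives a pure state on $B_1E_1B_2E_2$ with $B_1=B_2=\C^{17}$. Its marginal on $B_jE_j$ is supported in the range of the isometry, so $E_F(B_j:E_j)\geq H^{\min}(\Theta)$. Thus
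\[
E_F(B_1B_2:E_1E_2)<E_F(B_1:E_1)+E_F(B_2:E_2).
\]
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:intro-weak}]
Here $m\geq28$, so $\Lambda\geq4m\geq64$. Since $\log\Lambda\leq\log m+\log(1/p)$,
\[
\frac{2\log\Lambda+3/4}m\leq\frac{2\log28+3/4}{28}+\frac16<0.54 .
\]
Hence $\gamma(m,p)>2p\,(0.8-0.54)>p/2$, and Corollary \ref{cor:single} applies.
\end{proof}

We end with some comments on the possible values of $k$. The violation grows quickly above the threshold. The following table lists lower bounds for $\gamma(m,p)$, in bits, with $p$ chosen so that $\Lambda=64$.
\[
\begin{array}{c|ccccc}
k=m+1&17&21&25&33&65\\ \hline
p&1/5&5/21&3/11&1/3&1/2\\
\gamma(m,p)\geq&0.00125&0.059&0.106&0.178&0.300
\end{array}
\]

Lemma \ref{lem:bell} certifies a violation in the limit exactly when $\Delta(m,p)<p(1-p)$. The two bounds of Theorem \ref{thm:estimate} show that, as $p\to0$, this criterion starts to hold at $m=(2+o(1))\log(1/p)$. They also show that our estimate of $\Delta(m,p)$ can be improved only in its lower order terms.

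The leading constant $2$ is the supremum of $\sum_a|\langle\xi,u_a\xi\rangle|^2$ for a large family of free unitaries. This suggests that a substantially smaller value of $k$ will need Kraus operators that are not free, or a different partner channel.

\end{document}
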